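# Sensitivity of pseudogroups and foliated spaces without periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barral Lijó proved that a transitive, compactly generated pseudogroup with dense periodic orbits is sensitive to initial conditions. We show that, outside the minimal equicontinuous case, periodic orbits can be replaced by minimal sets and supports of invariant measures. For compact foliated spaces, a harmonic measure charging the dense leaves also suffices. As a consequence, a compact minimal equicontinuous lamination has a unique harmonic measure, which answers a question of Matsumoto. For group actions, a stationary measure of full support suffices. Finally, we examine Barral Lijó's proposed definition of sensitivity in the non-compact case. It satisfies the Auslander–Yorke dichotomy, but it does not follow from transitivity and density of compact leaves.

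## 1. Introduction

### Definitions

We use the notions of [BL]. All spaces are non-empty and Polish. For a partial map $s$ we write $s(A)=s(A\cap\operatorname{dom}s)$.

A *gauge* for a pseudogroup $\mathcal G$ on $X$ is a pair $(S,d)$. Here $d$ is a compatible metric, which we may assume bounded, and $S\subset\mathcal G$ is a generating pseudo∗group. This means that $S$ contains the identity, is closed under inversion, composition and restriction to open sets, and that every element of $\mathcal G$ agrees near each point of its domain with an element of $S$.

A point $x$ is *$c$-sensitive* for $(S,d)$ if for every $r>0$ there are $s\in S$ and $y\in B(x,r)$ with $x,y\in\operatorname{dom}s$ and $d(sx,sy)\ge c$. It is an *equicontinuity point* if it is not $c$-sensitive for any $c>0$. The pseudogroup is:

- *sensitive* if for every gauge there is $c>0$ such that every point is $c$-sensitive;
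- *equicontinuous* if $S$ is uniformly equicontinuous for some gauge $(S,d)$;
- *transitive* if some orbit is dense, in which case the points with dense orbit form a dense $G_\delta$;
- *minimal* if all orbits are dense.

A *minimal set* is a non-empty closed invariant set in which every orbit is dense.

A *system of compact generation* consists of a relatively compact open set $U$ meeting every orbit, a finite symmetric generating set $F$ of $\mathcal G|_U$, and extensions $\tilde f\in\mathcal G$ of the maps $f\in F$ with $\overline{\operatorname{dom}f}\subset\operatorname{dom}\tilde f$. If one exists, $\mathcal G$ is *compactly generated*.

These notions apply to a foliated space through its holonomy pseudogroup, which is compactly generated when the space is compact.

### Previous results

For maps, transitivity and dense periodic points imply sensitivity unless the space is finite [BBCDS]. A transitive system on a compact metric space is either sensitive or minimal and equicontinuous under each of two weaker hypotheses:

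- There is an invariant probability measure of full support. This is due to Glasner and Weiss [GW], and to Polo [P] for group actions.
- The minimal sets have dense union. See Akin, Auslander and Berg [AAB], and [KM, IP] for semigroups and non-compact spaces.

For pseudogroups and foliated spaces, the best results I know are those of Barral Lijó [BL].

1. A transitive, compactly generated pseudogroup with dense periodic orbits is sensitive. So is a compact transitive foliated space with dense compact leaves (Theorems 1.11 and 1.14). The trivial case of a single orbit or leaf must be excluded.
2. A transitive, compactly generated pseudogroup is sensitive or has a gauge with dense equicontinuity points. If it is minimal, it is sensitive or equicontinuous (Theorem 1.10).
3. There is a non-sensitive, transitive, transversely affine foliation of a non-compact 4-manifold with dense compact leaves (Theorem 1.16).

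In view of the third result, [BL] asks whether requiring only a meagre set of equicontinuity points gives a satisfactory notion of sensitivity in the non-compact case.

### New results

**Theorem A.** *Let $\mathcal G$ be a transitive, compactly generated pseudogroup. Suppose that its minimal sets and the supports of its invariant Radon measures together have dense union. Then $\mathcal G$ is either sensitive, or minimal and equicontinuous.*

This contains result 1. Density of periodic orbits means that some open set $W$ meets every orbit and the finite $\mathcal G|_W$-orbits are dense in $W$. If an orbit $O$ meets $W$ in a finite set, then $\overline O\cap W=O\cap W$, so $\overline O=O$. Hence $O$ is a minimal set, and $O=X$ if $\mathcal G$ is minimal.

The hypothesis is strictly weaker. For example, the product of the cat map with an irrational rotation is transitive, non-minimal and volume preserving, and has no periodic points. Some hypothesis is needed: the translations by $1$ and $\sqrt2$ on $\mathbb R\cup\{\infty\}$ generate a transitive pseudogroup that is neither minimal nor sensitive.

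Many foliations have no invariant measure, but harmonic measures always exist on compact foliated spaces [G]. In the next two statements, the foliated space and its leafwise Riemannian metric are smooth along the leaves, with all leafwise derivatives continuous. A measure is *totally invariant* if it is locally the product of leafwise volume and a holonomy-invariant transverse measure.

**Theorem B.** *Let $M$ be a compact foliated space. Suppose that some harmonic probability measure gives positive mass to the union of the dense leaves. Then $M$ is either sensitive, or minimal and equicontinuous. In the second case every harmonic measure is totally invariant.*

The hypothesis holds, for instance, if there is an ergodic harmonic measure of full support.

Matsumoto [M, Theorem 1.1] proved that a compact minimal lamination whose holonomy maps on a cross-section are equicontinuous has a transverse invariant Radon measure that is unique up to scale. He left the uniqueness of the harmonic measure as an open question [M, §1].

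**Corollary.** *A compact minimal lamination that is transversely equicontinuous in the sense of [M] has exactly one harmonic probability measure for each leafwise Riemannian metric.*

For group actions, a single hypothesis covers both classical theorems. Sensitivity here has its usual meaning.

**Theorem C.** *Let a countable group $\Gamma$ act by homeomorphisms, with a dense orbit, on a compact metric space $Z$. Let $p$ be a probability measure on $\Gamma$ whose support generates $\Gamma$ as a semigroup. If there is a $p$-stationary probability measure of full support, then the action is either sensitive, or minimal and equicontinuous.*

Invariant measures are stationary, and every minimal set is the support of a stationary measure. So each classical hypothesis implies that of Theorem C.

The converse fails. Let $x\mapsto 2x$ and $x\mapsto x+1$ act on $\mathbb R\cup\{\infty\}$. The only minimal set is $\{\infty\}$ and the only invariant probability measure is $\delta_\infty$. But a finitely supported generating $p$ that contracts on average has a stationary probability measure on $\mathbb R$, necessarily of full support.

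We turn to the non-compact case. Call $\mathcal G$ *generically sensitive* if, for every gauge, the equicontinuity points form a meagre set. With this notion, result 2 needs no compactness assumption.

**Theorem D.** *Let $\mathcal G$ be any transitive pseudogroup on a Polish space. For each gauge, exactly one of the following holds:*

*(i) for some $c>0$, the $c$-sensitive points are comeagre;*

*(ii) every point with dense orbit is an equicontinuity point.*

*If $\mathcal G$ is minimal and not generically sensitive, then it acts by local isometries of a compatible metric, and so is equicontinuous. If $\mathcal G$ is compactly generated, then it is generically sensitive if and only if it is sensitive.*

Result 1, however, fails even for this weaker notion. It does so in a lower dimension than in result 3.

**Theorem E.** *There is a real-analytic, transversely affine, transversely area-preserving foliation by curves of a connected 3-manifold with the following properties.*

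- *It has a dense leaf, and its compact leaves are dense.*
- *It has a complete transversal $(0,1)^2$ on which, for a suitable gauge, every point with two irrational coordinates is an equicontinuity point.*

*No codimension-one foliation has both a dense leaf and dense compact leaves. Thus, apart from foliations with a single leaf, dimension three and codimension two are the least possible.*

### Results quoted in the proofs

Besides Matsumoto's theorem and textbook facts, we use the following.

**(F1)** Sensitivity is invariant under equivalence of pseudogroups on locally compact spaces [BL, Theorem 1.9]. So we may use any representative of the holonomy pseudogroup.

**(F2)** Let $X$ be locally compact and let $U$ be an open set meeting every orbit. Given a gauge of $\mathcal G|_U$, there is a gauge of $\mathcal G$ for which the orbits of the original equicontinuity points consist of equicontinuity points [BL, Proposition 3.18].

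**(F3)** A minimal, compactly generated, non-sensitive pseudogroup is equicontinuous [BL, Theorem 1.10].

**(F4)** A probability measure on a compact foliated space is harmonic if and only if in each chart it has the form $h\,d\mathrm{vol}_t\,d\nu(t)$. Here $\mathrm{vol}_t$ is volume on the plaque with transverse coordinate $t$, and $h$ is a Borel function that is positive and harmonic on $\nu$-almost every plaque [G, C].

## 2. Tame sets

In Sections 2–4, $\mathcal G$ is compactly generated and **not** sensitive. Fix any system of compact generation $(U,F)$. Fix a gauge $(S,d)$ such that, for every $c>0$, some point is not $c$-sensitive.

A Lebesgue number argument on the compact sets $\overline{\operatorname{dom}f}$ gives $\sigma>0$ such that
$$B(u,\sigma)\subset\operatorname{dom}\tilde f\quad\text{and}\quad \tilde f|_{B(u,\sigma)}\in S\qquad(f\in F,\ u\in\operatorname{dom}f).\tag{1}$$

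A *word* is a formal composite $w=f_n\cdots f_1$ of elements of $F$, and $\tilde w=\tilde f_n\cdots\tilde f_1$. The empty word is $\mathrm{id}_U$, with extension $\mathrm{id}_X$. Any two points of $U$ in the same orbit are related by a word.

Call a non-empty open set $V\subset X$ *$\varepsilon$-tame* if $\operatorname{diam}s(V)\le\varepsilon$ for every $s\in S$ defined on all of $V$. Then $\operatorname{diam}V\le\varepsilon$, and each such image $s(V)$ is again $\varepsilon$-tame.

Let $R_\varepsilon$ be the set of pairs $(x,z)\in U\times X$ such that, for every word $w$ defined at $x$,
$$z\in\operatorname{dom}\tilde w\quad\text{and}\quad d(wx,\tilde wz)\le\varepsilon.$$

Part (a) of the next lemma is a variant of [BL, Proposition 3.14].

**Lemma 1.** *Let $0<\varepsilon<\sigma$.*

*(a) If $V$ is $\varepsilon$-tame and a word $w$ is defined at some point of $V$, then $V\subset\operatorname{dom}\tilde w$ and $\tilde w(V)$ is $\varepsilon$-tame. In particular $(V\cap U)\times V\subset R_\varepsilon$.*

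*(b) Every point of $U$ with dense orbit lies in an $\varepsilon$-tame set.*

*(c) If $(x,z)\in R_\varepsilon$, $f\in F$ and $x\in\operatorname{dom}f$, then $(fx,\tilde fz)\in R_\varepsilon$.*

*(d) $R_\varepsilon$ is closed in $U\times X$.*

*Proof.* (a) If $u\in V\cap\operatorname{dom}f$, then $V\subset B(u,\sigma)$. By (1), $\tilde f|_V\in S$. So $\tilde f(V)$ is $\varepsilon$-tame, and it contains $fu$. Now induct on the length of $w$.

(b) Take a point that is not $\varepsilon/2$-sensitive. All its sufficiently small open neighbourhoods are $\varepsilon$-tame. Some element of $S$ maps one of them into $U$, which gives an $\varepsilon$-tame set $V\subset U$. If $x\in U$ has dense orbit, then $x=wv$ for some word $w$ and some $v\in V$. Apply (a).

(c) If $w$ is defined at $fx$, apply the definition of $R_\varepsilon$ to the word $wf$.

(d) Let $(x_n,z_n)\in R_\varepsilon$ converge to $(x,z)\in U\times X$. We verify the defining condition by induction on the word. It holds for the empty word. Suppose it holds for $w$, and that $fw$ is defined at $x$. Since $d(wx,\tilde wz)<\sigma$, (1) shows that $\tilde f\tilde w$ is defined at $z$. For large $n$ the word $fw$ is defined at $x_n$, so $d(fwx_n,\tilde f\tilde wz_n)\le\varepsilon$. Pass to the limit. ∎

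## 3. Proof of Theorem A

Assume that $\mathcal G$ is not sensitive. By (F3) it suffices to prove minimality. Fix $x\in U$ with dense orbit and let $y\in U$ be arbitrary. We show that $x\in\overline{\mathcal Gy}$.

Let $\varepsilon<\sigma$ be so small that the closed balls $\overline B(x,\varepsilon)$ and $K=\overline B(y,2\varepsilon)$ lie in $U$. Then $K$ is compact. Choose an $\varepsilon$-tame set $V\ni x$; it lies in $U$.

Choose words $w_n$ such that $y_n=w_nx\to y$ and $d(y_n,y)\le\varepsilon$. By Lemma 1(a), $\tilde w_n$ is defined on all of $V$, and $V_n=\tilde w_n(V)$ is $\varepsilon$-tame. As $y_n\in V_n$, we have $V_n\subset K$.

We claim that, along a subsequence, there are points $p_n\in V_n$ converging to a point $p\in K$ whose orbit meets $V$. By hypothesis, one of two cases occurs.

- *$V$ contains a point $q$ of a minimal set $Y$.* Put $p_n=\tilde w_nq\in Y\cap K$ and pass to a convergent subsequence. The limit lies in $Y$, so its orbit meets $V$.
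- *$\nu(V)>0$ for an invariant Radon measure $\nu$.* Since $\nu(V_n)=\nu(V)$ and $\nu(K)<\infty$, we have $\nu(\limsup V_n)\ge\nu(V)>0$. So some point $p$ lies in infinitely many $V_n$. Its orbit meets $V$, and we take $p_n=p$.

By Lemma 1(a), $(p_n,y_n)\in R_\varepsilon$. By Lemma 1(d), $(p,y)\in R_\varepsilon$. Choose a word $v$ with $vp\in V$. Then $\tilde v$ is defined at $y$, and
$$d(x,\tilde vy)\le d(x,vp)+d(vp,\tilde vy)\le2\varepsilon.$$
As $\varepsilon$ is arbitrarily small, $x\in\overline{\mathcal Gy}$, so $\mathcal Gy$ is dense. Every orbit meets $U$, so $\mathcal G$ is minimal. ∎

## 4. An entropy inequality

Write $H$ for Shannon entropy. For a random variable $\alpha$ with finitely many values and an arbitrary random variable $\beta$, write $I(\alpha;\beta)=H(\alpha)-H(\alpha\mid\beta)$. Conditional mutual information is defined in the same way.

**Lemma 2.** *In the setting of Section 2, let $\lambda$ be a probability measure on $U$ concentrated on points with dense orbit. Let $x,y$ be random points, each with law $\lambda$, and let $g$ be a random element of $F$ with $y=g(x)$. Then*
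$$H(g\mid y)\le H(g\mid x).$$

*Proof.* We use a version of Shannon's rate–distortion function. Fix $0<\varepsilon<\sigma$. A *code* is a pair of random variables $(\xi,\zeta)$ such that $\xi$ has law $\lambda$, $\zeta$ takes finitely many values in $X$, and
$$\mathbb P\big((\xi,\zeta)\notin R_\varepsilon\big)\le\varepsilon.$$

Codes exist. By Lemma 1(b) and the Lindelöf property, finitely many $\varepsilon$-tame sets cover a set of $\lambda$-measure at least $1-\varepsilon$. Mark a point in each. Let $\zeta$ be the marked point of the first of these sets containing $\xi$, or a fixed point if there is none. By Lemma 1(a), this is a code. Hence
$$\rho=\inf\{I(\zeta;\xi):(\xi,\zeta)\text{ is a code}\}$$
is finite.

After enlarging the probability space, choose $z=z_\varepsilon$ such that $(x,z)$ is a code, $I(z;x)\le\rho+\varepsilon$, and $z$ is conditionally independent of $g$ given $x$.

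Put $z'=\tilde g(z)$ when this is defined, and $z'=z$ otherwise. By Lemma 1(c), $(y,z')$ is a code. Since $z'$ is a function of $(z,g)$,
$$I\big((z,g);y\big)\ge I(z';y)\ge\rho.$$

The pairs $(x,g)$ and $(y,g)$ determine each other. Conditional independence and the chain rule therefore give
$$\begin{aligned}
\rho+\varepsilon\ \ge\ I(z;x)&=I\big(z;(x,g)\big)=I\big(z;(y,g)\big)\\
&=I(z;g)+I(z;y\mid g)\\
&=I(z;g)+I\big((z,g);y\big)-I(g;y)\\
&\ge H(g\mid y)-H(g\mid z)+\rho .
\end{aligned}$$
Cancelling $\rho$, we obtain
$$H(g\mid y)\le H(g\mid z_\varepsilon)+\varepsilon.\tag{2}$$

Let $\mathcal P$ be a finite Borel partition of $X$ whose cells have $\lambda$-null boundaries, and let $\mathcal P(x)$ be the cell containing $x$. We have $\mathbb P(d(x,z_\varepsilon)>\varepsilon)\le\varepsilon$, and $x$ lies almost surely in the interior of its cell. So $\mathbb P(\mathcal P(z_\varepsilon)\ne\mathcal P(x))\to0$ as $\varepsilon\to0$. Consequently
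$$H(g\mid z_\varepsilon)\le H(g\mid\mathcal P(z_\varepsilon))\longrightarrow H(g\mid\mathcal P(x)).$$
With (2), this gives $H(g\mid y)\le H(g\mid\mathcal P(x))$.

Now let $\mathcal P$ run through a refining sequence of such partitions that generates the Borel σ-algebra. By martingale convergence, $H(g\mid\mathcal P(x))\to H(g\mid x)$. ∎

## 5. Proof of Theorem B

**Proposition 3.** *Let $M$ be a compact foliated space that is not sensitive. Every harmonic probability measure $\mu$ concentrated on dense leaves is totally invariant.*

*Proof.* **Step 1: charts.** Take a finite regular atlas of charts $W_i'\cong B'\times T_i'$, where $B'$ is an open ball. In particular, each plaque of $W_i'$ meets at most one plaque of $W_j'$. Shrink these to charts $W_i\cong B\times T_i$ that still cover $M$ and have compact closure in $W_i'$. Let $\pi_i:W_i\to T_i$ be the projection.

The holonomy pseudogroup acts on $X=\bigsqcup T_i'$, and it is not sensitive by (F1). Put $U=\bigsqcup T_i$, and let $F$ consist of the transition maps
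$$\gamma_{ji}:\pi_i(W_i\cap W_j)\to\pi_j(W_i\cap W_j),$$
including $\gamma_{ii}=\mathrm{id}_{T_i}$. With the transition maps of the larger charts as extensions, this is a system of compact generation.

By (F4), $\mu=h_i\,d\mathrm{vol}_t\,d\nu_i(t)$ on $W_i'$. For $t\in T_i$, let $P_t$ be the corresponding plaque of $W_i$, and let $m_t$ be the measure $h_i\,\mathrm{vol}_t$ restricted to $P_t$.

**Step 2: a measure-preserving flow.** We recall the standard construction of the modular vector field. By uniqueness of conditional measures, $h_j/h_i$ is constant on almost every intersection of two plaques. Since the densities are positive, the saturation of a null union of plaques is null.

So there is a saturated Borel set $M^\circ$ of full measure on which every $h_i$ is positive and harmonic along plaques and all these ratios are constant. On $M^\circ$ the leafwise vector field
$$\omega=\nabla\log h_i$$
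does not depend on $i$.

The field $\omega$ is Borel and smooth along leaves. It is bounded, by the interior gradient estimate for positive harmonic functions applied on $\overline{W_i}\subset W_i'$. The leaves are complete, so $\omega$ generates a Borel flow $(\varphi_s)$ on $M^\circ$.

Partition $M^\circ$ into Borel sets $M_i$ with $\overline{M_i}\subset W_i$. Choose $\tau>0$ so small that every trajectory starting in $M_i$ stays in its $W_i$-plaque for $0\le s\le\tau$.

On a plaque, $\operatorname{div}(h_i\omega)=\Delta h_i=0$. Liouville's theorem gives
$$m_t(\varphi_sA)=m_t(A)\qquad(A\subset M_i\text{ Borel},\ t\in T_i,\ 0\le s\le\tau).\tag{3}$$
Integrating over $t$ and summing over $i$ shows that these maps $\varphi_s$ preserve $\mu$. Put $\varphi=\varphi_\tau$.

**Step 3: an entropy identity.** Let $a$ be a random point with law $\mu$. Define random indices $i,j$ by $a\in M_i$ and $\varphi a\in M_j$. Put
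$$x=\pi_i(a),\qquad y=\pi_j(\varphi a),\qquad g=\gamma_{ji}.$$
Then $y=g(x)$. The points $x$ and $y$ have the same law, and it is concentrated on points with dense orbit. We claim that
$$H(g\mid y)-H(g\mid x)=\tau\int|\omega|^2\,d\mu.\tag{4}$$

Put $C_{ij}=\varphi(M_i)\cap M_j$. Note that $g$ determines $(i,j)$. Let $\alpha$ and $\beta$ be the conditional probabilities of the observed value of $g$, given $x$ and given $y$ respectively. Disintegrating the laws of $a$ and $\varphi a$, and using (3), we get almost surely
$$\alpha=\frac{m_x(M_i\cap\varphi^{-1}M_j)}{m_x(M_i)}=\frac{m_x(C_{ij})}{m_x(M_i)},\qquad \beta=\frac{m_y(C_{ij})}{m_y(M_j)}.$$

By regularity of the atlas, $C_{ij}\cap P_x=C_{ij}\cap P_y$. The ratio $h_j/h_i$ is constant on $P_x\cap P_y$, and this set contains $\varphi a$. Hence
$$\frac{m_y(C_{ij})}{m_x(C_{ij})}=\frac{h_j(\varphi a)}{h_i(\varphi a)}.$$

Define $b(a)=\log h_i(a)-\log m_{\pi_i(a)}(M_i)$ for $a\in M_i$. This function is finite almost everywhere. The last two displays give
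$$\begin{aligned}
\log\beta-\log\alpha&=b(\varphi a)-b(a)-\big(\log h_i(\varphi a)-\log h_i(a)\big)\\
&=b(\varphi a)-b(a)-\int_0^\tau|\omega(\varphi_sa)|^2\,ds.
\end{aligned}\tag{5}$$

The variables $-\log\alpha$ and $-\log\beta$ are integrable, with means $H(g\mid x)$ and $H(g\mid y)$. So $b\circ\varphi-b$ is integrable.

Its integral is zero, even if $b$ is not integrable. Indeed, let $b_N$ be the truncation of $b$ to $[-N,N]$. Then $b_N\circ\varphi-b_N$ has integral zero and is dominated by $|b\circ\varphi-b|$, so dominated convergence applies. Taking expectations in (5) now proves (4).

**Step 4: conclusion.** By Lemma 2 and (4), $\omega=0$ almost everywhere. So $h_i$ is constant on almost every plaque of $W_i'$. Absorbing this constant into $\nu_i$, we have $\mu=d\mathrm{vol}_t\,d\nu_i(t)$ on $W_i'$.

Each $\nu_i$ is Radon because $\mu$ is finite. Comparing the expressions for $\mu$ on $W_i'\cap W_j'$ shows that the $\nu_i$ form a holonomy-invariant measure on $X$. ∎

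*Proof of Theorem B.* Suppose $M$ is not sensitive. The union of the dense leaves is a saturated Borel set. By (F4), the normalized restriction of the given measure to this set is harmonic.

Proposition 3 yields a non-zero invariant Radon measure on $X$ concentrated on dense orbits. Its support is closed and invariant, so it is all of $X$. By Theorem A, $M$ is minimal and equicontinuous.

Finally, a minimal equicontinuous $M$ is not sensitive and has only dense leaves. So Proposition 3 applies to every harmonic probability measure on it. ∎

*Proof of the Corollary.* Such a lamination is not sensitive, and all its leaves are dense. By Proposition 3, every harmonic probability measure comes from a transverse invariant Radon measure. By Matsumoto's theorem there is at most one such probability measure. Existence is Garnett's theorem [G]. ∎

## 6. Proof of Theorem C

We need a known covering lemma in the style of B. H. Neumann; versions appear in work of Protasov and of Solecki and Uspenskij. We include the proof.

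**Lemma 4.** *Suppose $\Gamma=L(E_1\cup\dots\cup E_n)$, where $L$ is finite. Then $\Gamma=L'E_iE_i^{-1}$ for some $i$ and some finite $L'$.*

*Proof.* The case $n=1$ is clear. Let $n>1$. If $\Gamma=LE_nE_n^{-1}$ we are done. Otherwise choose $\beta\notin LE_nE_n^{-1}$. Then $\beta E_n$ is disjoint from $LE_n$, so $\beta E_n\subset L(E_1\cup\dots\cup E_{n-1})$. Hence
$$\Gamma=(L\cup L\beta^{-1}L)(E_1\cup\dots\cup E_{n-1}),$$
and induction applies. ∎

Suppose the action is not sensitive. Replacing $p$ by $\sum_{n\ge1}2^{-n}p^{*n}$, we may assume $p(\beta)>0$ for all $\beta\in\Gamma$. Define an invariant metric by
$$D(z,z')=\sup_{\gamma\in\Gamma}d(\gamma z,\gamma z').$$

Fix a point $x$ with dense orbit, and let $\varepsilon>0$. By non-sensitivity, some non-empty open set $V$ has $D$-diameter at most $\varepsilon$. After translating $V$, we may assume $x\in V$.

Let $\mu$ be the normalized restriction of the given measure to the invariant set $\Gamma V$. It is stationary, and $a=\mu(V)>0$. Choose a finite set $K\subset\Gamma$ with $\mu(KV)>1-a/3$.

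The function $u(\gamma)=\mu(\gamma^{-1}V)$ satisfies $u(\gamma)=\sum_\beta p(\beta)u(\gamma\beta)$. Let $\gamma_n=\beta_1\cdots\beta_n$, where the $\beta_k$ are independent with law $p$. Then $u(\gamma_n)$ is a martingale with values in $[0,1]$ and mean $a$. In particular,
$$\mathbb P\big(u(\gamma_n)\ge a/2\big)\ge a/2\quad\text{for all }n.$$
Orthogonality of martingale increments gives the estimate, due to Raugi,
$$\sum_n\sum_\beta p(\beta)\,\mathbb E\,|u(\gamma_n\beta)-u(\gamma_n)|^2\le1.$$

Fix $\beta\in\Gamma$. By this estimate, $u(\gamma_n\beta)-u(\gamma_n)\to0$ in probability. So there is $\gamma$ with $u(\gamma)>a/3$ and $u(\gamma\beta)>a/3$.

Both $\gamma^{-1}V$ and $\beta^{-1}\gamma^{-1}V$ then meet $KV$. Thus $\gamma^{-1}V$ meets $kV$ and $\beta k'V$ for some $k,k'\in K$. These three sets have $D$-diameter at most $\varepsilon$, so $D(kx,\beta k'x)\le3\varepsilon$.

Put $A=\{\alpha\in\Gamma:D(x,\alpha x)\le3\varepsilon\}$. Since $\beta$ was arbitrary, we have shown that
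$$\Gamma=\bigcup_{k,k'\in K}kAk'^{-1}.$$
By Lemma 4, $\Gamma=L'kAA^{-1}k^{-1}$ for some $k$ and some finite $L'$. Multiplying on the right by $k$ gives $\Gamma=LAA^{-1}$ with $L$ finite.

Now $AA^{-1}x$ lies in the closed $d$-ball $\overline B(x,6\varepsilon)$. So the closed set $L\,\overline B(x,6\varepsilon)$ contains $\Gamma x$, and therefore equals $Z$. Hence every orbit meets $\overline B(x,6\varepsilon)$. As $\varepsilon$ is arbitrary, the action is minimal.

By minimality, the translates of $V$ cover $Z$. A Lebesgue number $\delta$ of this cover satisfies $d(z,z')<\delta\Rightarrow D(z,z')\le\varepsilon$. So the action is equicontinuous. ∎

## 7. Proof of Theorem D

**The dichotomy.** Fix a gauge $(S,d)$. Call an open set $V$ *$c$-stable* if $\operatorname{diam}s(V)\le c$ for all $s\in S$, whether or not $s$ is defined on all of $V$. Images of $c$-stable sets under $S$ are $c$-stable. So the union $O_c$ of all $c$-stable sets is open and invariant.

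If $O_c\neq\emptyset$ for every $c>0$, then each point with dense orbit lies in every $O_c$. This gives (ii).

Suppose instead that $O_c=\emptyset$ for some $c>0$. Let $G_n$ be the set of $x$ for which there are $s\in S$ and $y$ with
$$x,y\in\operatorname{dom}s,\qquad d(x,y)<1/n,\qquad d(sx,sy)>c.$$
This set is open. It meets every non-empty open set of diameter less than $1/n$, because no such set is $c$-stable. Hence $\bigcap_nG_n$ is comeagre, and it consists of $c$-sensitive points. This gives (i).

The two cases exclude each other by Baire's theorem.

**The minimal case.** Suppose $\mathcal G$ is minimal and not generically sensitive. Choose a gauge for which (i) fails. Then $O_c=X$ for every $c>0$. Put
$$D(x,y)=\sup\{d(sx,sy):s\in S,\ x,y\in\operatorname{dom}s\}.$$
Then $D\ge d$, and $D(sx,sy)=D(x,y)$ whenever $s\in S$ and $x,y\in\operatorname{dom}s$.

The function $D$ need not satisfy the triangle inequality. As in [AC] and [BL], we pass to a chain metric:
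$$d'(x,y)=\inf\Big\{\sum_{k=1}^nD(x_{k-1},x_k):n\ge1,\ x_0=x,\ x_n=y\Big\}.$$
We have $d\le d'\le D$. Since every point has $c$-stable neighbourhoods for all $c>0$, we have $D(x,y)\to0$ as $y\to x$. So $d'$ is a compatible metric.

Let $s\in S$ and $B_{d'}(x,3r)\subset\operatorname{dom}s$. If $y,z\in B_{d'}(x,r)$, then $d'(y,z)<2r$. Every chain from $y$ to $z$ of length less than $2r$ stays in $\operatorname{dom}s$, and its image has the same length. Thus $d'(sy,sz)\le d'(y,z)$.

Applying the same argument to $s^{-1}$ shows that $s$ is a local isometry. Hence so is every element of $\mathcal G$. The elements of $\mathcal G$ that are isometries on their whole domain therefore form a generating pseudo∗group, and $\mathcal G$ is equicontinuous.

**The compactly generated case.** A sensitive pseudogroup has no equicontinuity points for any gauge, so it is generically sensitive.

Conversely, suppose $\mathcal G$ is not sensitive, and use the notation of Section 2. The restrictions of words to open sets, together with $d|_U$, form a gauge of $\mathcal G|_U$. By Lemma 1(a) and (b), every point of $U$ with dense orbit is an equicontinuity point for this gauge. By (F2), $\mathcal G$ has a gauge with comeagre equicontinuity points. ∎

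## 8. Proof of Theorem E

The construction is a form of cutting and stacking.

### The pseudogroup

Let $X=(0,1)^2$ with the Euclidean metric. Let $\Omega\subset X$ be the set of points with both coordinates irrational.

A *box* is a non-empty open rectangle with sides parallel to the axes, rational vertices, and closure in $X$. An *admissible map* is a map
$$(u,v)\mapsto(2^ku+a,\ 2^{-k}v+b),\qquad k\in\mathbb Z,\ a,b\in\mathbb Q.$$
Admissible maps form a group. They preserve area and the irrationality of each coordinate.

We construct bijections $f_n:A_n\to B_n$ between boxes, each the restriction of an admissible map. The $A_n$ will be pairwise disjoint, and so will the $B_n$. Thus $g_n=f_1\cup\dots\cup f_n$ is injective. We maintain the following condition, which holds for the empty map $g_0$.

$(*_n)$ *The $g_n$-orbit of each point of $\Omega$ is a finite chain $x_0\mapsto\dots\mapsto x_k$ with $x_0\notin\operatorname{im}g_n$ and $x_k\notin\operatorname{dom}g_n$.*

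A *tower* for $g_n$ is a sequence of pairwise disjoint boxes $Q_0,\dots,Q_k$, called *levels*, such that:

- $Q_0\cap\operatorname{im}g_n=\emptyset$ and $Q_k\cap\operatorname{dom}g_n=\emptyset$;
- for each $l<k$ there is $m\le n$ with $Q_l\subset A_m$ and $f_m(Q_l)=Q_{l+1}$.

No point of $\Omega$ lies on the boundary of a box. So each chain in $(*_n)$ lies in a tower with arbitrarily small levels: take the successive images of a small box around $x_0$.

Fix a countable base of non-empty open sets. List in one sequence the tasks "link $O$ to $O'$" and "close an orbit through $O$", for all basic sets $O,O'$. At step $n$ we perform the $n$-th task, using towers for $g_{n-1}$ whose levels have diameter at most $1/n$.

*Linking $O$ to $O'$.* Choose points of $O\cap\Omega$ and $O'\cap\Omega$ in different chains. Enclose these chains in disjoint towers $Q_0,\dots,Q_k$ and $Q_0',\dots,Q'_{k'}$, the first with a level inside $O$ and the second with a level inside $O'$. Let $f_n$ be a rational translation from a box in $Q_k$ onto a box in $Q_0'$.

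Some $g_n$-orbit now meets both $O$ and $O'$. Each orbit in $\Omega$ is a concatenation of at most two old chains, so $(*_n)$ holds.

*Closing an orbit through $O$.* Choose a tower $Q_0,\dots,Q_k$ with a level inside $O$. Let $L:Q_0\to Q_k$ be the composite map along the tower. Choose a rational point $q\in Q_0$, and put
$$J(z)=q+\operatorname{diag}(2,\tfrac12)(z-q).$$
Choose a box $C\ni q$ with $C\cup J(C)\subset Q_0$. Define $f_n=JL^{-1}:L(C)\to J(C)$.

The first return map of $g_n$ to $Q_0$ is $J|_C$. So $q$ is periodic and its orbit meets $O$. If $z\in\Omega\cap Q_0$, both coordinates of $z-q$ are non-zero, so the $J$-orbit of $z$ leaves $C$ in both time directions. Hence $(*_n)$ holds.

Let $f=\bigcup_nf_n$, and let $\mathcal G$ be the pseudogroup it generates. By the linking steps, every non-empty open set has dense saturation. By Baire's theorem, $\mathcal G$ has a dense orbit.

Since $f$ is injective, a periodic orbit of $g_n$ is an entire $\mathcal G$-orbit. By the closing steps, the periodic orbits are dense.

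### Equicontinuity

Let $S$ consist of the restrictions to open sets of the identity and of the composites of the maps $f_n^{\pm1}$. With the Euclidean metric, this is a gauge for $\mathcal G$.

Let $\mathcal L_n$ be the set of levels used at step $n$. Each of $A_n$ and $B_n$ lies in a member of $\mathcal L_n$. Moreover, for $m\le n$ and $Q\in\mathcal L_n$, each of $f_m(Q)$ and $f_m^{-1}(Q)$ is empty or lies in a member of $\mathcal L_n$.

Suppose $n$ is the largest index occurring in a composite. After the last application of $f_n^{\pm1}$, the image lies in one member of $\mathcal L_n$. This remains true after each later factor. So the whole image of the composite has diameter at most $1/n$.

Now let $x\in\Omega$ and $N\ge1$. By $(*_N)$, the point $x$ lies in a level $V$ of a tower for $g_N$ whose levels have diameter at most $1/N$. There are two kinds of composite.

- A composite using only indices at most $N$ maps $V$ into a level of this tower.
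- Any other composite has image of diameter less than $1/N$.

Thus $\operatorname{diam}s(V)\le1/N$ for all $s\in S$. Hence $x$ is an equicontinuity point.

### The foliation

Glue $\operatorname{dom}f\times(-\frac14,\frac14)$ to $X\times(0,1)$ by identifying $(x,t)$ in the first set with $(x,1+t)$ if $t<0$, and with $(fx,t)$ if $t>0$. Call the result $M$.

The last coordinate defines a continuous map $M\to\mathbb R/\mathbb Z$. Two points with the same image lie in a common chart, so $M$ is Hausdorff. The transition maps are locally affine and preserve the vertical direction. So $M$ is a connected real-analytic 3-manifold, foliated by the vertical lines.

The transversal $X\times\{\frac12\}$ meets every leaf, and its holonomy pseudogroup is $\mathcal G$. The foliation is therefore transversely affine and area preserving. Dense orbits give dense leaves, and periodic orbits give circles. This proves the existence statement.

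### Codimension one

Consider a codimension-one foliation with dense compact leaves. Let $h$ be an orientation-preserving holonomy map of a compact leaf $\Lambda$, defined near $0$ in a transverse interval, with $h(0)=0$.

Suppose the germ of $h$ is non-trivial. After reversing the coordinate and inverting $h$ if necessary, we have $0<h(t)<t$ for all $t$ in some small non-empty open interval. For each such $t$, the points $h^n(t)$ are distinct and lie in the compact transversal $[0,t]$. So the leaf through $t$ is not compact. This contradicts the density of compact leaves.

Hence the holonomy group of $\Lambda$ has order at most two. By Reeb's local stability theorem, $\Lambda$ has a neighbourhood that is a union of compact leaves. A dense leaf would meet this neighbourhood and so be compact. It would then be the whole manifold, which is impossible in codimension one. ∎

**A remaining question.** We do not decide whether, in Theorem B, a non-ergodic harmonic measure of full support suffices. Theorem C shows that the analogous hypothesis does suffice for group actions.
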